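\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cx}{\C^\times}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\oW}{{\overline{\cW}}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\title[Hamiltonian reduction for slices: a short proof]{A short proof of Hamiltonian reduction for affine Grassmannian slices and shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Pham and Weekes showed that the Hamiltonian reduction of a generalized affine Grassmannian slice by the additive group is a neighbouring slice. We give a short proof of their theorem, for all semisimple groups and all coweights. The main step is a new argument that the multiplication maps are Poisson: we move the centre of the shift maps along the affine line and send it to infinity. We also shorten the proof of the corresponding theorem for shifted Yangians.
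\end{abstract}

\maketitle

\section{Introduction}

\subsection{Relations between slices}
Let $G$ be a connected complex semisimple group. To a dominant coweight $\lambda$ and an arbitrary coweight $\mu$, Braverman, Finkelberg and Nakajima \cite{BFN} attach a \textbf{generalized affine Grassmannian slice} $\oW^\lambda_\mu$. It is a Poisson subvariety of an infinite-dimensional Poisson scheme $\cW_\mu \subset G((t^{-1}))$. These schemes are related by multiplication maps $m: \cW_{\mu_1}\times\cW_{\mu_2}\to\cW_{\mu_1+\mu_2}$.

Each simple coroot $\alpha_i^\vee$ determines an action of $\Ga$ on $\cW_\mu$ which preserves the slices, and a function $\Phi_i$ on $\cW_\mu$ (see Section \ref{se:action}). The main result of Kamnitzer, Pham and Weekes is the following.

\begin{Theorem}[{\cite[Theorem 1.1]{KPW}}]\label{th:1}
For all $\lambda$, $\mu$ and $i$, the Hamiltonian reduction $\oW^\lambda_\mu\sslash_1\Ga$ is Poisson isomorphic to $\oW^\lambda_{\mu+\alpha_i^\vee}$.
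\end{Theorem}

They prove it in a stronger form, and so do we.

\begin{Theorem}[{\cite[Theorem 1.2]{KPW}}]\label{th:2}
The function $\Phi_i$ is a moment map for the action of $\Ga$ on $\cW_\mu$, and
$$
m:\oW^0_{-\alpha_i^\vee}\times\cW_{\mu+\alpha_i^\vee}\longrightarrow\Phi_i^{-1}(\Cx)\subset\cW_\mu
$$
is a Poisson isomorphism. It is equivariant when $\Ga$ acts on the first factor only, and it identifies $\oW^0_{-\alpha_i^\vee}\times\oW^\lambda_{\mu+\alpha_i^\vee}$ with $\Phi_i^{-1}(\Cx)\cap\oW^\lambda_\mu$.
\end{Theorem}

\subsection{The proof, and earlier work}
The hard part of Theorem \ref{th:2} is that $m$ is Poisson, which was conjectured in \cite[Conjecture 5.20]{FKPRW}. For $\mu_1=\mu_2=0$, the map $m$ is the product of a Poisson group, and shift maps connect every other case to this one. But shift maps have fibres of positive dimension, so they see only part of the bracket.

In \cite{KPW} this is overcome by passing to the slices. That argument needs three geometric results: the slices fill out $\cW_\mu$, the shift maps between slices are birational \cite{BFN}, and the multiplication maps between slices are dominant \cite{KP}.

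We use none of these results, and slices play no part in our proof that $m$ is Poisson. A shift map is multiplication by $t^\eta$, and we use multiplication by $(t-z)^\eta$ for all $z\in\C$ at once. Up to a constant this is $(1-t/z)^\eta$, which tends to $1$ as $z\to\infty$. So together these maps see the whole bracket. This observation is carried out in Section \ref{se:poisson}. The comparison with $\cW_0$ through shift maps comes from \cite{FKPRW,KPW}, and translating the spectral parameter is a standard tool for shifted Yangians \cite{HZ}. As far as we know, the limiting argument is new.

The rest of Theorem \ref{th:2} is proved in Section \ref{se:reduction}. Our inverse of $m$ is the one found in \cite{KPW}. We place all the $\cW_\mu$ inside one set on which $SL_2[t]$ acts, so that a single matrix identity gives the $\Ga$-action, the inverse and the equivariance. The inverse is then the first step of a continued fraction expansion, as in the classical theory of the Toda lattice. For more general open embeddings of this kind, see Krylov and Perunov \cite{KP} and Butson and Nair \cite{BN}.

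\subsection{Shifted Yangians}
The shifted Yangian $Y_\mu$ quantizes $\cW_\mu$, its element $E_i^{(1)}$ quantizes $\Phi_i$, and a quotient $Y^0_{-\alpha_i^\vee}$ of $Y_{-\alpha_i^\vee}$ quantizes $\oW^0_{-\alpha_i^\vee}$. In Section \ref{se:quantum}, which is not needed for the theorems above, we reprove the second main theorem of \cite{KPW}.

\begin{Theorem}[{\cite[Theorem 1.4]{KPW}}]\label{th:3}
The coproduct induces an isomorphism
$$Y_\mu[(E_i^{(1)})^{-1}]\cong Y^0_{-\alpha_i^\vee}\otimes Y_{\mu+\alpha_i^\vee},$$
and the quantum Hamiltonian reduction $Y_\mu\sslash_1\Ga$ is isomorphic to $Y_{\mu+\alpha_i^\vee}$.
\end{Theorem}

We prove injectivity as in \cite{KPW}. For surjectivity, we use the simplicity of $Y^0_{-\alpha_i^\vee}$ in place of a search for non-negative filtrations. We do not treat the partly conditional result on truncated shifted Yangians in \cite[Theorem 1.5]{KPW}.

\section{Generalized affine Grassmannian slices}

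This section recalls the objects in the statements. Everything in it predates \cite{KPW}.

\subsection{Notation}
Fix a maximal torus $T\subset G$ and opposite maximal unipotent subgroups $U,U_-$ normalized by $T$. Let $\alpha_j$, $j\in I$, be the simple roots. Put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$, and let $d_j$ be the coprime positive integers which make $(\alpha_i,\alpha_j)=d_ia_{ij}$ symmetric. A pinning gives homomorphisms $SL_2\to G$ and root subgroups $x_{\pm j}:\Ga\to G$ for each $j$. It also gives characters $\psi_j:U\to\Ga$ and $\psi_j^-:U_-\to\Ga$, which are left inverse to $x_j$ and $x_{-j}$ and kill the other root subgroups.

For an algebraic group $H$, we write $H_1$ for the kernel of $H[[t^{-1}]]\to H$. Points of loop groups have values in an arbitrary commutative $\C$-algebra $R$, so all our formulas define morphisms of schemes.

\subsection{The scheme $\cW_\mu$}
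For a coweight $\mu$, put
$$
\cW_\mu=U_1\,T_1t^\mu\,U_{-,1}\ \subset\ \cX_\mu=U((t^{-1}))\,T_1t^\mu\,U_-((t^{-1})).
$$
We write points of $\cX_\mu$ as $g=uhv$, with $h\in T_1t^\mu$, and set $\psi_j(g)=\psi_j(u)$.

There are unique factorizations $U((t^{-1}))=U[t]\,U_1$ and $U_-((t^{-1}))=U_{-,1}\,U_-[t]$. Let $[u]\in U_1$ and $[v]\in U_{-,1}$ be the corresponding factors of $u$ and $v$. Then
$$\pi(uhv)=[u]\,h\,[v]$$
is the only point of $\cW_\mu$ in the double coset $U[t]\,uhv\,U_-[t]$.

The slice $\oW^\lambda_\mu$ is the intersection of $\cW_\mu$ with $\overline{G[t]t^\lambda G[t]}$. The latter is the preimage of a Schubert variety in $G((t^{-1}))/G[t]$, and is stable under $G[t]$ on both sides. For $\mu\le\lambda$, the slice is an irreducible variety of dimension $\langle\lambda-\mu,2\rho\rangle$ \cite[Section 2]{BFN}. We need this only to recognize the surface $\oW^0_{-\alpha_i^\vee}$.

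\subsection{Shift and multiplication maps}
The multiplication map is $m(g_1,g_2)=\pi(g_1g_2)$. This makes sense because $U_{-,1}U_1\subset G_1=\cW_0$. For dominant coweights $\eta_1,\eta_2$, the shift map is
$$
\iota_{\eta_1,\eta_2}:\cW_\mu\to\cW_{\mu+\eta_1+\eta_2},\qquad g\mapsto\pi(t^{\eta_1}gt^{\eta_2}).
$$
It has the section $g\mapsto t^{-\eta_1}gt^{-\eta_2}$, so $\iota_{\eta_1,\eta_2}^*$ is injective. As in \cite[Lemma 5.11]{FKPRW}, we have
\begin{equation}\label{eq:square}
\iota_{\eta_1,\eta_2}\circ m=m\circ(\iota_{\eta_1,0}\times\iota_{0,\eta_2}).
\end{equation}
Indeed, $t^{\eta_1}U[t]\subset U[t]t^{\eta_1}$ and $U_-[t]t^{\eta_2}\subset t^{\eta_2}U_-[t]$, so both sides send $(g_1,g_2)$ to $\pi(t^{\eta_1}g_1g_2t^{\eta_2})$.

\subsection{Poisson structure}\label{se:structure}
The shifted Yangian $Y_\mu$ \cite[Section 3]{FKPRW} is generated by the coefficients of the series
$$
E_j(t)=\sum_{r\ge1}E_j^{(r)}t^{-r},\qquad F_j(t)=\sum_{r\ge1}F_j^{(r)}t^{-r},\qquad H_j(t)=\sum_{r\in\Z}H_j^{(r)}t^{-r},
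$$
subject to Drinfeld's relations and to the condition that $H_j(t)$ has leading term $t^{\langle\mu,\alpha_j\rangle}$. We need two features of the relations. First, they include
\begin{equation}\label{eq:EE}
[E_j^{(2)},E_j^{(1)}]=d_j(E_j^{(1)})^2.
\end{equation}
Second, they are translation invariant: substituting $t+z$ for $t$ in all the series defines a homomorphism $Y_\mu\to Y_\mu[z]$. See for example \cite[Section 2.1]{HZ}.

A splitting $\mu=\nu_1+\nu_2$ defines a filtration of $Y_\mu$, with
$$
\deg E_j^{(r)}=\langle\nu_1,\alpha_j\rangle+r,\quad \deg F_j^{(r)}=\langle\nu_2,\alpha_j\rangle+r,\quad \deg H_j^{(r)}=\langle\mu,\alpha_j\rangle+r.
$$
The PBW variables are the non-constant $H_j^{(r)}$, together with certain iterated commutators of the $E$'s and of the $F$'s. Each bracket in such a commutator lowers the degree by one. The ordered monomials in these variables form a basis of $Y_\mu$, and those of degree at most $k$ span the $k$th filtered piece. The algebra $\gr Y_\mu$ is commutative, hence Poisson. The following theorem defines the Poisson structure of $\cW_\mu$.

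\begin{Theorem}[{\cite[Theorem 3.9]{KWWY}, \cite[Proposition 5.14, Theorem 5.15]{FKPRW}}]\label{th:input}
There is an isomorphism
$$\gr Y_\mu\cong\C[\cW_\mu]=\C[U_1]\otimes\C[T_1t^\mu]\otimes\C[U_{-,1}]$$
which takes $E_j(t)$, $H_j(t)$, $F_j(t)$ to $d_j^{-1/2}\psi_j(u)$, $\alpha_j(h)$, $d_j^{-1/2}\psi_j^-(v)$. It has the following properties.
\begin{enumerate}
\item[(a)] $\C[U_1]$ is the Poisson subalgebra generated by the $E_j^{(r)}$, and its bracket does not depend on $\mu$. The same holds for $\C[U_{-,1}]$ and the $F_j^{(r)}$.
\item[(b)] The shift maps come from filtered homomorphisms of shifted Yangians. In particular they are Poisson.
\item[(c)] $\cW_0=G_1$ is a Poisson group. In any representation of $G$, its bracket is given by
$$(t-s)\{g(t)\overset{\otimes}{,}g(s)\}=[g(t)\otimes g(s),\Omega],$$
where $\Omega$ is the Casimir tensor.
\end{enumerate}
\end{Theorem}

The paper \cite{FKPRW} is written for simply-laced groups, but its proofs hold in all types \cite[Remark 3.2]{FKPRW}. Like \cite{KPW}, we use it in that generality.

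Each $\oW^\lambda_\mu$ is a Poisson subvariety of $\cW_\mu$ \cite{BFN,NW,Weekes}. This is the Poisson structure meant in Theorems \ref{th:1} and \ref{th:2}.

\section{Multiplication is Poisson}\label{se:poisson}

\subsection{Translations}
For $z\in\C$, let $\tau_z$ be the automorphism $g(t)\mapsto g(t+z)$ of the group $G((t^{-1}))$. It preserves $U[t]$, $U_-[t]$ and each factor of $\cW_\mu$. So it acts on $\cW_\mu$ and commutes with $\pi$ and $m$.

\begin{Lemma}\label{le:translation}
The map $\tau_z:\cW_\mu\to\cW_\mu$ is Poisson.
\end{Lemma}

\begin{proof}
The $\tau_z$ form an algebraic action of $\Ga$, so $\tau_z^*=\exp(z\partial)$ for a locally nilpotent derivation $\partial$ of $\C[\cW_\mu]$. We must show that $\partial$ is a derivation of the bracket. For $\mu=0$ this holds because the formula in Theorem \ref{th:input}(c) is unchanged when $t$ and $s$ are translated together. By Theorem \ref{th:input}(a), it then holds on $\C[U_1]$ and on $\C[U_{-,1}]$ for every $\mu$.

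The coefficient of $z$ in $Y_\mu\to Y_\mu[z]$ is a derivation of $Y_\mu$. It sends $X^{(r)}$ to $(1-r)X^{(r-1)}$ for $X=E_j,F_j,H_j$. By the Leibniz rule it lowers the degree of each PBW monomial by at least one. So it induces an operator $\partial'$ of degree $-1$ on $\gr Y_\mu$, which is a derivation of both the product and the bracket.

Now $\partial$ and $\partial'$ agree on the $E_j^{(r)}$, $F_j^{(r)}$ and $H_j^{(r)}$. The $E_j^{(r)}$ are Poisson generators of $\C[U_1]$, where both operators are derivations of the product and the bracket. So they agree on $\C[U_1]$, and likewise on $\C[U_{-,1}]$. They also agree on $\C[T_1t^\mu]$, which the $H_j^{(r)}$ generate as an algebra. Hence $\partial=\partial'$.
\end{proof}

\subsection{Moving the shift to infinity}
Fix dominant $\eta_1,\eta_2$ and put $\iota=\iota_{\eta_1,\eta_2}$. For $z\in\C$, consider the subalgebra
$$B_z=(\iota\circ\tau_z)^*\,\C[\cW_{\mu+\eta_1+\eta_2}]\subset\C[\cW_\mu].$$
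The next lemma says that every function is a limit of elements of $B_z$ as $z\to\infty$.

\begin{Lemma}\label{le:limit}
For each $f\in\C[\cW_\mu]$ there is a polynomial $f_\epsilon\in\C[\cW_\mu][\epsilon]$ such that $f_0=f$ and $f_\epsilon\in B_{1/\epsilon}$ for all $\epsilon\in\Cx$.
\end{Lemma}

\begin{proof}
Let $s\in\mathbb G_m$ act on $U$ by $s\cdot u=s^{\eta_1}us^{-\eta_1}$, and on $U_-$ by $s\cdot v=s^{-\eta_2}vs^{\eta_2}$. Since $\eta_1,\eta_2$ are dominant, these expressions are polynomial in $s$. We may therefore substitute $s=1-\epsilon t$ and obtain a morphism
$$
\sigma:\mathbb A^1\times\cW_\mu\to\cW_\mu,\qquad \sigma_\epsilon(uhv)=[(1-\epsilon t)\cdot u]\ h\ [(1-\epsilon t)\cdot v].
$$
Put $f_\epsilon=f\circ\sigma_\epsilon$. This is a polynomial in $\epsilon$, and $f_0=f$.

Let $\epsilon\neq0$ and $z=1/\epsilon$. By the definition of $\iota$,
$$
\tau_{-z}\,\iota\,\tau_z(uhv)=[(t-z)\cdot u]\ (t-z)^{\eta_1+\eta_2}h\ [(t-z)\cdot v].
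$$
We have $1-\epsilon t=-\epsilon(t-z)$, and the action of the constant $-\epsilon$ commutes with $[\,\cdot\,]$. So we recover $\sigma_\epsilon(uhv)$ from this point by acting with $-\epsilon$ on the outer factors and dividing the middle factor by $(t-z)^{\eta_1+\eta_2}$. Thus $\sigma_\epsilon$ factors through $\iota\circ\tau_z$, and $f_\epsilon\in B_z$.
\end{proof}

\begin{Rem}
For example, suppose that $\langle\eta_1,\alpha_j\rangle=1$. The shift map forgets $f=E_j^{(1)}$. But $B_z$ contains $E_j^{(2)}-zE_j^{(1)}$, and $f_\epsilon=E_j^{(1)}-\epsilon E_j^{(2)}$.
\end{Rem}

\begin{Theorem}\label{th:mult}
All the multiplication maps $m:\cW_{\mu_1}\times\cW_{\mu_2}\to\cW_{\mu_1+\mu_2}$ are Poisson.
\end{Theorem}

\begin{proof}
Let $m'$ be the multiplication map for the pair $(\mu_1+\eta_1,\mu_2+\eta_2)$. We will show that $m$ is Poisson if and only if $m'$ is. This suffices, since any given pair and the pair $(0,0)$ are both obtained from one sufficiently antidominant pair by adding dominant coweights, and the case $(0,0)$ is Theorem \ref{th:input}(c).

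Write \eqref{eq:square} as $\iota\circ m=m'\circ\kappa$, where $\kappa=\iota_{\eta_1,0}\times\iota_{0,\eta_2}$. If $m$ is Poisson, then so is $m'\circ\kappa$. Since $\kappa^*$ is an injective Poisson map, $m'$ is Poisson.

Conversely, suppose that $m'$ is Poisson. By Lemma \ref{le:translation}, the maps
$$
\iota\circ\tau_z\qquad\text{and}\qquad(\iota\circ\tau_z)\circ m=m'\circ\kappa\circ(\tau_z\times\tau_z)
$$
are both Poisson. Hence the bilinear map
$$\delta(f,f')=m^*\{f,f'\}-\{m^*f,m^*f'\}$$
vanishes on $B_z\times B_z$ for every $z$. Now take any $f,f'\in\C[\cW_{\mu_1+\mu_2}]$ and apply Lemma \ref{le:limit}. The expression $\delta(f_\epsilon,f'_\epsilon)$ is a polynomial in $\epsilon$ which vanishes for all $\epsilon\ne0$. Setting $\epsilon=0$ gives $\delta(f,f')=0$.
\end{proof}

\section{The Hamiltonian reduction}\label{se:reduction}

\subsection{An action of $SL_2[t]$}\label{se:action}
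Fix $i\in I$, and use the same symbol for a matrix in $SL_2$ and its image in $G$. The function $\Phi_i$ is the coefficient of $t^{-1}$ in $d_i^{-1/2}\psi_i(g)$, that is, $\Phi_i=E_i^{(1)}$. The action in Theorem \ref{th:2} is
\begin{equation}\label{eq:Ga}
a\cdot g=\pi\big(x_{-i}(-d_i^{1/2}a)\,g\big).
\end{equation}
To say that $\Phi_i$ is a moment map means that $\{\Phi_i,f\}(g)=-\frac{d}{da}f(a\cdot g)\big|_{a=0}$ for all $f$.

Let $N\subset U$ be the kernel of $\psi_i$. It is the unipotent radical of a minimal parabolic subgroup, and is normalized by our $SL_2$. So $SL_2[t]$ acts by left multiplication on
$$\cQ=N[t]\backslash G((t^{-1}))/U_-[t].$$
We denote this action by $*$. Each $\cW_\mu$ injects into $\cQ$, and we regard it as a subset.

\begin{Lemma}\label{le:mobius}
Let $g\in\cW_\mu$ and $\gamma\in SL_2[t]$, and put $p=\psi_i(g)$. Suppose that $q=\gamma_{21}p+\gamma_{22}$ has leading term $t^k$, and that $\gamma(p)=(\gamma_{11}p+\gamma_{12})/q$ lies in $t^{-1}R[[t^{-1}]]$. Then
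$$
\gamma*g=\pi(\gamma g)\in\cW_{\mu-k\alpha_i^\vee}\qquad\text{and}\qquad\psi_i(\gamma*g)=\gamma(p).
$$
\end{Lemma}

\begin{proof}
Write $g=n\,x_i(p)\,hv$ with $n\in N((t^{-1}))$. In $SL_2$ we have
\begin{equation}\label{eq:gauss}
\gamma\,x_i(p)=x_i(\gamma(p))\ q^{-\alpha_i^\vee}\ x_{-i}(\gamma_{21}/q).
\end{equation}
So $\gamma g$ lies in $\cX_{\mu-k\alpha_i^\vee}$, with first factor $u=(\gamma n\gamma^{-1})\,x_i(\gamma(p))$. Write $u=n'[u]$ with $n'\in U[t]$. Then $\psi_i(n')$ is the polynomial part of $\psi_i(u)=\gamma(p)$, which is zero. Hence $n'\in N[t]$, and both claims follow.
\end{proof}

The lemma applies to $\gamma=x_{-i}(-d_i^{1/2}a)$, with $k=0$. So \eqref{eq:Ga} is a restriction of $*$, and is therefore an action.

\subsection{The surface $\oW^0_{-\alpha_i^\vee}$}
For $(b,c)\in\Cx\times\C$, equation \eqref{eq:gauss} with $p=0$ gives
\begin{equation}\label{eq:r}
r(b,c):=\begin{bmatrix}0&b\\-b^{-1}&t-c\end{bmatrix}=x_i\Big(\frac b{t-c}\Big)\,(t-c)^{-\alpha_i^\vee}\,x_{-i}\Big(\frac{-b^{-1}}{t-c}\Big).
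\end{equation}
This point lies in $\cW_{-\alpha_i^\vee}\cap G[t]=\oW^0_{-\alpha_i^\vee}$. On it, the functions $E_i^{(1)},E_i^{(2)},F_i^{(1)}$ are $d_i^{-1/2}$ times $b$, $bc$, $-b^{-1}$. These generate $\C[b^{\pm1},c]$, so $r$ is a closed embedding. As $\oW^0_{-\alpha_i^\vee}$ is an irreducible surface, $r$ is an isomorphism onto it. From \eqref{eq:EE} and \eqref{eq:Ga} we get
\begin{equation}\label{eq:surface}
\{c,b\}=d_ib,\qquad\Phi_i=d_i^{-1/2}b,\qquad a\cdot r(b,c)=r(b,c+d_i^{1/2}ab).
\end{equation}
In particular $\Phi_i$ is a moment map on this surface.

\subsection{Relating $\cW_\mu$ and $\cW_{\mu+\alpha_i^\vee}$}

\begin{proof}[Proof of Theorem \ref{th:2}]
Consider the equation
\begin{equation}\label{eq:cf}
p=\cfrac{b}{t-c-b^{-1}p'}\,.
\end{equation}
It is a bijection between triples $(b,c,p')\in R^\times\times R\times t^{-1}R[[t^{-1}]]$ and series $p\in t^{-1}R[[t^{-1}]]$ whose coefficient of $t^{-1}$ is a unit. Indeed, $b$ is that coefficient, $t-c$ is the polynomial part of $b/p$, and $-b^{-1}p'$ is the remainder.

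Let $r=r(b,c)$ and $g'\in\cW_{\mu+\alpha_i^\vee}$, and put $p'=\psi_i(g')$. Lemma \ref{le:mobius} with $k=1$ shows that $m(r,g')=r*g'$, and that $p=\psi_i(r*g')$ is given by \eqref{eq:cf}. In particular $\Phi_i(m(r,g'))=\Phi_i(r)$ is a unit, and $r$ is determined by $m(r,g')$.

Conversely, let $g\in\cW_\mu$ with $\Phi_i(g)$ a unit. Solve \eqref{eq:cf} with $p=\psi_i(g)$, and put $r=r(b,c)$. For $\gamma=r^{-1}$ we have $q=p/b$ and $\gamma(p)=p'$. So Lemma \ref{le:mobius} applies with $k=-1$, and $r^{-1}*g\in\cW_{\mu+\alpha_i^\vee}$.

Since $*$ is an action, $g\mapsto(r,r^{-1}*g)$ is inverse to $m$. For the same reason $m$ is equivariant: if $\gamma=x_{-i}(-d_i^{1/2}a)$, then $a\cdot r=\gamma r$ and $(\gamma r)*g'=\gamma*(r*g')$. The points $g'$ and $r*g'$ lie in the same $G[t]$-double coset, so $m$ and its inverse respect the slices. By Theorem \ref{th:mult}, $m$ is Poisson.

It now follows from \eqref{eq:surface} that $\Phi_i$ is a moment map on $\Phi_i^{-1}(\Cx)$. Since the polynomial ring $\C[\cW_\mu]$ embeds in $\C[\cW_\mu][\Phi_i^{-1}]$, it is a moment map on all of $\cW_\mu$.
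\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The reduction is the spectrum of $\big(\C[\oW^\lambda_\mu]/(\Phi_i-1)\big)^{\Ga}$, with the bracket computed on lifts. Inverting $\Phi_i$ changes neither the ring nor the bracket. So Theorem \ref{th:2} and \eqref{eq:surface} give
$$
\C[\oW^\lambda_\mu]/(\Phi_i-1)\cong\C[c]\otimes\C[\oW^\lambda_{\mu+\alpha_i^\vee}],
$$
where $\Ga$ acts by $c\mapsto c+d_ia$. The invariants are the elements $1\otimes f$. As $m$ is Poisson, their bracket is that of $\oW^\lambda_{\mu+\alpha_i^\vee}$.
\end{proof}

\section{Quantum Hamiltonian reduction}\label{se:quantum}

\subsection{Coproducts}
We recall the coproducts $\Delta:Y_{\mu_1+\mu_2}\to Y_{\mu_1}\otimes Y_{\mu_2}$ from \cite[Theorems 4.8 and 4.12]{FKPRW}. The homomorphism which quantizes $\iota_{\eta_1,\eta_2}$ is injective. It raises the superscripts of $E_j,F_j,H_j$ by $\langle\eta_1,\alpha_j\rangle$, $\langle\eta_2,\alpha_j\rangle$, $\langle\eta_1+\eta_2,\alpha_j\rangle$ respectively. The coproducts commute with these homomorphisms as in \eqref{eq:square}. So they are determined by the case where $\mu_1,\mu_2$ are strictly antidominant, and in that case
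\begin{align}
\Delta(E_j^{(r)})&=E_j^{(r)}\otimes1\qquad\text{for }1\le r\le-\langle\mu_1,\alpha_j\rangle,\label{eq:DE}\\
\Delta(F_j^{(1)})&=1\otimes F_j^{(1)},\label{eq:DF}\\
\Delta(S_j)&=S_j\otimes1+1\otimes S_j-\sum_{\beta>0}(\alpha_j,\beta)\,F_\beta^{(1)}\otimes E_\beta^{(1)}.\label{eq:DS}
\end{align}
By shifting, \eqref{eq:DE} holds for all $\mu_1,\mu_2$.

Here $E_\beta^{(1)}$ and $F_\beta^{(1)}$ are root vectors built from the $E_k^{(1)}$ and $F_k^{(1)}$, and equal to them when $\beta=\alpha_k$. The element $S_j\in Y_\mu$ is the coefficient of $t^{-2}$ in $\log\big(t^{-\langle\mu,\alpha_j\rangle}H_j(t)\big)$. It has degree $2$ and commutes with the $H$'s, and we have
\begin{equation}\label{eq:raise}
[S_j,E_j^{(r)}]=2d_jE_j^{(r+1)},\quad[S_j,F_j^{(r)}]=-2d_jF_j^{(r+1)},\quad[E_j^{(r)},F_k^{(1)}]=\delta_{jk}H_j^{(r)}.
\end{equation}

Filter $Y_{\mu_1+\mu_2}$, $Y_{\mu_1}$, $Y_{\mu_2}$ using the splittings $(\mu_1,\mu_2)$, $(\mu_1,0)$, $(0,\mu_2)$. The next result is \cite[Theorem 1.3]{KPW}. We deduce it from Theorem \ref{th:mult} in the same way as is done there.

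\begin{Proposition}\label{pr:gr}
The coproduct is filtered, and $\gr\Delta=m^*$.
\end{Proposition}

\begin{proof}
The shift homomorphisms are injective on associated graded algebras, so they preserve the degree of every element. For the first claim we may thus take $\mu_1,\mu_2$ strictly antidominant. By \eqref{eq:DE}--\eqref{eq:DS}, $\Delta$ does not raise the degrees of $E_j^{(1)},F_j^{(1)},S_j$. By \eqref{eq:raise}, every PBW variable is a multiple of an iterated commutator of these elements. Each bracket lowers the degree by one in both source and target, so $\Delta$ is filtered.

By \cite[Proposition 5.21]{FKPRW}, we have $\gr\Delta=m^*$ provided that the multiplication maps are Poisson. This is Theorem \ref{th:mult}.
\end{proof}

Grade each shifted Yangian by \emph{height}, where $E_j^{(r)},H_j^{(r)},F_j^{(r)}$ have heights $1,0,-1$. Write $\equiv$ for equality modulo tensors whose first factor has negative height. The following estimate is due to Knight \cite{Kn} for $Y_0$, and to Hernandez and Zhang \cite[Lemma 2.5]{HZ} in general. We include a proof.

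\begin{Lemma}\label{le:knight}
For all $\mu_1,\mu_2$, we have $\Delta(F_j^{(r)})\equiv1\otimes F_j^{(r)}$ and
$$
\Delta(E_j^{(r)})\equiv E_j^{(r)}\otimes1+\sum_{s\ge1}H_j^{(r-s)}\otimes E_j^{(s)},\qquad
\Delta(H_j^{(r)})\equiv\sum_{s\in\Z}H_j^{(r-s)}\otimes H_j^{(s)}.
$$
\end{Lemma}

\begin{proof}
The shift homomorphisms are injective, preserve height, and carry these formulas to formulas of the same shape. So we may take $\mu_1,\mu_2$ strictly antidominant. Then $H_j^{(r)}=0$ for $r\le0$ in all three algebras, and the formulas for $E_j^{(1)}$ and $F_j^{(1)}$ are \eqref{eq:DE} and \eqref{eq:DF}.

The operator $L=\frac1{2d_j}\ad\Delta(S_j)$ respects $\equiv$. By \eqref{eq:DS} and \eqref{eq:raise},
\begin{gather*}
L(E_j^{(r)}\otimes1)\equiv E_j^{(r+1)}\otimes1+H_j^{(r)}\otimes E_j^{(1)},\\
L(H_j^{(r)}\otimes E_j^{(s)})\equiv H_j^{(r)}\otimes E_j^{(s+1)},\qquad L(1\otimes F_j^{(r)})\equiv-1\otimes F_j^{(r+1)}.
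\end{gather*}
The formulas for $E_j^{(r)}$ and $F_j^{(r)}$ follow by induction on $r$. The last one follows from $\Delta(H_j^{(r)})=[\Delta(E_j^{(r)}),1\otimes F_j^{(1)}]$, which holds for $r\ge1$.
\end{proof}

\subsection{Lifting the isomorphism}
The algebra $D=Y^0_{-\alpha_i^\vee}$ has generators $w,y^{\pm1}$ and the relation $[w,y]=d_iy$. It is the ring of differential operators on $\Cx$, so it is simple with centre $\C$. By \cite[Theorem B.15]{BFN} and \cite[Theorem 5.4]{NW}, the quotient map $Y_{-\alpha_i^\vee}\to D$, which we denote by a bar, is given by
$$
\bar E_i(t)=\frac1{t-w}\,y,\qquad\bar F_i(t)=\frac{-d_i^{-1}}{t-w-d_i}\,y^{-1},\qquad\bar H_i(t)=\frac1{(t-w)(t-w-d_i)}.
$$
For $j\ne i$ we have $\bar E_j(t)=\bar F_j(t)=0$, and $\bar H_j(t)$ is a monic polynomial in $t-w$ of degree $-a_{ij}$. Height in $D$ is the exponent of $y$.

Filter $D$ by $\deg w=1$ and $\deg y=-1$, and identify $\gr D$ with $\C[\oW^0_{-\alpha_i^\vee}]$ by $w\mapsto c$ and $y\mapsto d_i^{-1/2}b$. The quotient map does not raise the degrees of the generators, so it is filtered. Its associated graded is restriction to $\oW^0_{-\alpha_i^\vee}$, because both maps are Poisson and they agree on the generators by \eqref{eq:r}.

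\begin{proof}[Proof of Theorem \ref{th:3}]
Put $Y'=Y_{\mu+\alpha_i^\vee}$ and $e=E_i^{(1)}\in Y_\mu$. Let $\bar\Delta:Y_\mu\to D\otimes Y'$ be the coproduct followed by the quotient map. By \eqref{eq:DE},
\begin{equation}\label{eq:e}
\bar\Delta(e)=y\otimes1,\qquad\bar\Delta(E_i^{(2)})=wy\otimes1.
\end{equation}

\emph{Injectivity.} By Proposition \ref{pr:gr} and Theorem \ref{th:2}, $\gr\bar\Delta$ is the inclusion of $\C[\cW_\mu]$ in $\C[\cW_\mu][\Phi_i^{-1}]$. The filtration of $Y_\mu$ is exhaustive and separated, so $\bar\Delta$ is injective. Since $\ad y$ is locally nilpotent on $D$, it follows that $\ad e$ is locally nilpotent on $Y_\mu$. Hence the powers of $e$ form an Ore set, and $\bar\Delta$ extends to an embedding of $Y_\mu[e^{-1}]$.

\emph{Surjectivity.} By \eqref{eq:e}, the image of $Y_\mu[e^{-1}]$ contains $D\otimes1$, so it is a $D$-subbimodule of $D\otimes Y'$. The bimodule $D$ is simple with endomorphism ring $\C$. The image is therefore $D\otimes C$ for a subspace $C\subset Y'$, which must be a subalgebra. Take the terms in Lemma \ref{le:knight} whose first factor has height zero. We find that $D\otimes C$ contains
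$$
1\otimes F_j^{(r)}\ \ (r\ge1),\qquad\sum_{s\ge1}\bar H_j^{(r-s)}\otimes E_j^{(s)}\ \ (r\ge1),\qquad\sum_{s\in\Z}\bar H_j^{(r-s)}\otimes H_j^{(s)}\ \ (r\in\Z).
$$
For fixed $j$, the non-zero $\bar H_j^{(k)}$ are polynomials in $w$ of distinct degrees, so they are linearly independent. They include $\bar H_i^{(2)}$, and $\bar H_j^{(0)}$ for $j\ne i$. Taking $r=s+2$ and $r=s$ respectively, we see that $C$ contains every $E_j^{(s)}$ and $H_j^{(s)}$. It also contains every $F_j^{(r)}$, so $C=Y'$.

\emph{Reduction.} By definition, $Y_\mu\sslash_1\Ga$ is the kernel of $\ad e$ on the left module $Y_\mu/Y_\mu(e-1)$. On this module $e$ acts as $1+\ad e$, which is invertible, so inverting $e$ does not change the module. It is therefore
$$\big(D/D(y-1)\big)\otimes Y'=\C[w]\otimes Y',$$
with $\ad e$ acting by $f(w)\mapsto f(w-d_i)-f(w)$. The kernel is the algebra $1\otimes Y'$.
\end{proof}

\end{document}
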